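\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Mm}{{\mathbf{M}}}
\newcommand{\mm}{{\mathbf{m}}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ld}{\operatorname{ld}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ninv}{{\operatorname{ninv}}}
\newcommand{\inv}{{\operatorname{inv}}}

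\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\begin{document}

\title{Flops between minimal models of arbitrary foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two minimal models obtained by running MMPs on an lc foliation on a $\Qq$-factorial klt variety differ by finitely many flops. The dimension and the rank are arbitrary, and the foliation need not be algebraically integrable. On an arbitrary normal variety, the same holds for suitable crepant $\Qq$-factorial klt modifications of the two models, which are small in the potentially klt case. An example in dimension $5$ shows that small modifications do not suffice in general.
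\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are defined over $\Cc$.

\medskip

\noindent\textbf{Flops for varieties.} The minimal model program involves choices, and different choices may lead to different minimal models. Kawamata \cite{Kaw08}, building on \cite{BCHM10}, showed that for $\Qq$-factorial terminal pairs these models differ by finitely many flops. Hashizume \cite{Has20} extended this to the outputs of MMPs of lc pairs, after passing to small modifications, and Chaudhuri \cite{Cha24} treated NQC lc generalized pairs.

\medskip

\noindent\textbf{Flops for foliations.} The corresponding problem for foliations has been solved in three settings. Foliations of rank $2$ on threefolds were treated by Jiao and Voegtli \cite{JV23} in the F-dlt case, and by Chaudhuri and Mascharak \cite{CM24} in the lc case on klt pairs. For canonical foliations of rank $1$, Cascini, Mascharak, and Spicer \cite[Theorem 1.1]{CMS26} proved that the output of the MMP is unique; see also \cite{Li26}. Finally, Chen, Liu, and Wang \cite[Theorems 1.1--1.3]{CLW24} treated lc \emph{algebraically integrable} foliations on potentially klt varieties. Without algebraic integrability, their method gives a result on threefolds which is conditional on a conjectural MMP \cite[Theorem 4.6]{CLW24}.

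We remove algebraic integrability, in every dimension and every rank.

\begin{thm}\label{thm: main}
Let $X$ be a $\Qq$-factorial klt projective variety and $\Ff$ any lc foliation on $X$. Suppose that two $K_\Ff$-MMPs end with minimal models $(X_1,\Ff_1)$ and $(X_2,\Ff_2)$. Then the induced map $X_1\dashrightarrow X_2$ is a composition of finitely many $K_{\Ff_1}$-flops.
\end{thm}

Apart from the two given MMPs, no part of the foliated minimal model program is assumed. We may also allow a boundary, a base, and a nef part, which need not be NQC.

\begin{thm}\label{thm: quadruple}
Let $(X,\Ff,B,\Mm)/U$ be an lc generalized foliated quadruple with $X$ $\Qq$-factorial and klt. Suppose that two $(K_\Ff+B+\Mm_X)$-MMPs$/U$ end with minimal models $(X_i,\Ff_i,B_i,\Mm)/U$, $i=1,2$. Then $X_1$ and $X_2$ are $\Qq$-factorial and klt, and $X_1\dashrightarrow X_2$ is a composition of finitely many $(K_{\Ff_1}+B_1+\Mm_{X_1})$-flops$/U$.
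\end{thm}

The next theorem makes no assumption on the singularities of $X$. A \emph{$\Qq$-factorial klt modification} is a projective birational morphism from a $\Qq$-factorial klt variety which extracts only lc places of the quadruple.

\begin{thm}\label{thm: normal}
Let $(X,\Ff,B,\Mm)/U$ be any lc generalized foliated quadruple. Suppose that two $(K_\Ff+B+\Mm_X)$-MMPs$/U$ end with minimal models $(X_i,\Ff_i,B_i,\Mm)/U$, $i=1,2$. Then there are $\Qq$-factorial klt modifications $(X_i',\Ff_i',B_i',\Mm)\to(X_i,\Ff_i,B_i,\Mm)$ such that $X_1'\dashrightarrow X_2'$ is a composition of finitely many $(K_{\Ff_1'}+B_1'+\Mm_{X_1'})$-flops$/U$.

If $X$ is potentially klt, then both modifications can be chosen small.
\end{thm}

One would like the modifications to be small for every $X$ (cf.\ \cite[Remark 4.7]{CLW24}). This is false, even for algebraically integrable foliations.

\begin{thm}\label{thm: example}
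There is a projective lc algebraically integrable foliated triple $(X,\Ff,B)$ of dimension $5$, with two $(K_\Ff+B)$-MMPs ending with minimal models $(X_i,\Ff_i,B_i)$, $i=1,2$, such that:
\begin{enumerate}
\item $X_1\dashrightarrow X_2$ is not an isomorphism;
\item every small modification of $X_i$ is an isomorphism;
\item $X_i$ admits no $(K_{\Ff_i}+B_i)$-flop.
\end{enumerate}
\end{thm}

The main new ingredient is a refinement of a pseudo-effectivity theorem of Campana and P\u{a}un \cite{CP19}. We say that a divisor $J$ is \emph{movable along} a prime divisor $S$ if $S$ is not contained in the diminished base locus of $J$ (Definition \ref{defn: movable}).

\begin{thm}\label{thm: positivity}
Let $(W,\Gamma)$ be a log smooth lc pair, projective over $U$. Let $M$ be a nef$/U$ $\Rr$-divisor, $S$ a component of $\lfloor\Gamma\rfloor$, and $\Ff$ a foliation on $W$ with arbitrary singularities. If $K_W+\Gamma+M$ is movable$/U$ along $S$, then so is $K_\Ff+\Gamma^\ninv+M$.
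\end{thm}

\medskip

\noindent\textit{Sketch of the proofs.} Consider Theorem \ref{thm: main}. In \cite{Kaw08,CLW24}, the flops are the steps of an MMP for a small perturbation of the canonical divisor. For a general foliation we do not have such an MMP to appeal to, nor a foliated log resolution. We use only the MMP for klt pairs, and argue in three stages.

First, the two MMPs are isomorphisms on a common open set, and they raise discrepancies by an effective divisor $N$ whose support is the whole preimage of its complement. This is a quantitative form of the observation, used in \cite{Has20,CLW24}, that an MMP does not affect the generic points of the lc centers of its output.

Second, join an ample divisor on $X_1$ to an ample divisor on $X_2$ by a segment $\xi_t$, and put $H_t=lK_{\Ff_1}+\xi_t$. Let $Q$ approximate the positive part of $cH_t-K_{X_1}$, $c\gg0$, on a resolution $W$ with exceptional divisor $\Gamma$. If a component of $\Gamma$ survived the $(K_W+\Gamma+Q)$-MMP, then Theorem \ref{thm: positivity} would improve $Q$ along it by a fixed fraction of $N$, which is impossible. Hence $H_t$ is ample on a potentially klt variety isomorphic to $X_1$ in codimension $1$.

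Third, we connect the $\Qq$-factorializations of these varieties by flips of klt pairs. A variant of Kawamata's argument with lengths of extremal rays shows that these flips are $K_{\Ff_1}$-trivial when $l\gg0$.

For Theorem \ref{thm: positivity}, we show that the restricted volume on $S$ does not decrease in the direction of $K_\Ff+\Gamma^\ninv$. This is an asymptotic extension theorem in the spirit of \cite{Siu98}. Sections are extended by taking Wronskians along the leaves, and the boundary is handled by twisting them with Bott's partial connection. Wronskians and jets along foliations appear in \cite{Per01,Ete21,CMS26}. The intersection theory that we combine with them comes from \cite{BDPP13,BFJ09,ELMNP09}.

\section{Preliminaries}

Our conventions for pairs are those of \cite{KM98,BCHM10}, and for foliations those of \cite{CLW24}. Varieties are quasi-projective. A \emph{small modification} is a projective birational morphism of normal varieties without exceptional divisors. A variety is \emph{potentially klt} if it underlies a klt pair. If $X$ is klt, then $\ld_X(S)>0$ denotes the log discrepancy of a prime divisor $S$ over $X$. For an $\Rr$-Cartier divisor $D$ on $X$, $\mult_SD$ is the coefficient of $S$ in the pullback of $D$.

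\subsection{Foliations}

A \emph{foliation} on a normal variety $X$ is a saturated subsheaf $\Ff\subset T_X$ closed under the Lie bracket, and $\Oo_X(K_\Ff)=(\det\Ff)^*$. A prime divisor $S$ is \emph{invariant} if $\Ff$ is tangent to it at its generic point. We put $\epsilon(S)=0$ in this case and $\epsilon(S)=1$ otherwise. We write $\Gamma=\Gamma^\inv+\Gamma^\ninv$ for the decomposition of a divisor into its invariant and non-invariant parts.

\begin{defn}
A \emph{generalized foliated quadruple} $(X,\Ff,B,\Mm)/U$ is given by a normal variety $X$ projective over $U$, a foliation $\Ff$, an $\Rr$-divisor $B\geq0$, and a b-divisor $\Mm$ which descends to a nef$/U$ $\Rr$-divisor on some resolution, such that $D:=K_\Ff+B+\Mm_X$ is $\Rr$-Cartier. It is a \emph{foliated triple} if $\Mm=0$.

For a projective birational morphism $g\colon W\to X$, write $K_{\Ff_W}+B_W+\Mm_W=g^*D$. The quadruple is \emph{lc} if the coefficient of $S$ in $B_W$ is at most $\epsilon(S)$ for all $W$ and all prime divisors $S\subset W$. If equality holds, then $S$ is an \emph{lc place}. In particular, on a $\Qq$-factorial klt modification $h\colon X'\to X$ the crepant boundary is $B'=h^{-1}_*B+\Exc(h)^\ninv$.
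\end{defn}

\subsection{Models}

\begin{defn}
Let $D$ be an $\Rr$-Cartier divisor on $X$. All varieties below are normal and projective over $U$.

A \emph{step of a $D$-MMP$/U$} is a diagram $X\to T\leftarrow X^+$ of birational morphisms such that $\rho(X/T)=1$, $-D$ is ample$/T$, $X^+\to T$ is small (possibly an isomorphism), and the transform $D^+$ is ample$/T$. A finite sequence of steps \emph{ends with a minimal model} if the last transform of $D$ is nef$/U$.

A \emph{$D$-flop$/U$} is a birational map $X\dashrightarrow X^+$, not an isomorphism, given by small modifications $X\to T\leftarrow X^+$ of relative Picard number $1$, such that $D$ is the pullback of an $\Rr$-Cartier divisor on $T$.
\end{defn}

\begin{lem}\label{lem: N}
Let $X\dashrightarrow X_1$ be a finite sequence of steps of a $D$-MMP$/U$, and $D_1$ the transform of $D$. Let $q\colon Y\to X$ and $p\colon Y\to X_1$ be projective birational morphisms from a normal variety which resolve it, and put $N:=q^*D-p^*D_1$.
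\begin{enumerate}
\item $N$ is effective and $p$-exceptional. There is an open set $X^\circ\subset X$, mapped isomorphically onto an open subset of $X_1$, such that $Y\setminus\Supp N=q^{-1}(X^\circ)=p^{-1}(X^\circ)$.
\item Two sequences which end with minimal models have the same $N$ on a common resolution, and hence the same $X^\circ$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume that $Y$ dominates every variety in the sequence. Since $N$ is additive, it suffices to treat one step $X\to T\leftarrow X_1$. Then $N$ is exceptional$/T$ and $-N$ is nef$/T$. By the negativity lemma \cite[Lemma 3.39]{KM98}, $N\geq0$ and $Y\setminus\Supp N$ is the preimage of an open set $T^\circ\subset T$. Over $T^\circ$, the divisor $q^*D=p^*D_1$ is both nef and anti-nef. So $X\to T$ and $X_1\to T$ are isomorphisms over $T^\circ$.

(2) Call the two divisors $N_1$ and $N_2$. Then $N_1-N_2$ is nef$/X_1$, and the pushforward of $N_2-N_1$ to $X_1$ is effective. Thus $N_2\geq N_1$ by the negativity lemma, and we conclude by symmetry.
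\end{proof}

\subsection{Asymptotic multiplicities}

\begin{defn}\label{defn: movable}
For a big$/U$ $\Rr$-Cartier divisor $J$, put
$$\sigma_S(J):=\inf\{\mult_SJ'\mid 0\leq J'\sim_{\Rr,U}J\}.$$
This is a continuous function of the big divisor $J$ \cite[Chapter III]{Nak04}.

An $\Rr$-divisor $J$ on a smooth variety $W$ is \emph{movable$/U$ along} a prime divisor $S\subset W$ if, for every ample$/U$ $\Rr$-divisor $A$, there is $0\leq J'\sim_{\Rr,U}J+A$ with $S\not\subset\Supp J'$. For big $J$ this means $\sigma_S(J)=0$. The property is preserved by adding a nef$/U$ divisor, or an effective divisor not containing $S$.
\end{defn}

\begin{lem}\label{lem: approximation}
Let $Y\to X$ be a projective birational morphism from a normal variety to a klt variety, $Y\to Z$ a projective morphism, and $L$ a big$/Z$ $\Qq$-Cartier $\Qq$-divisor on $Y$. Let $\mathfrak b_m$ be the base ideal of $mL$ over $Z$, and let $\eps>0$. Then for sufficiently divisible $m$,
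$$\tfrac1m\ord_S\mathfrak b_m\leq\sigma_S(L)+\eps\ld_X(S)\quad\text{for every prime divisor $S$ over $Y$}.$$
\end{lem}

\begin{proof}
We may assume that $Y$ is a log resolution of $X$. As $X$ is klt, $\ld_Y\leq C\ld_X$ for a constant $C$. Fix $k\geq C/\eps$ with $kL$ Cartier. For sufficiently divisible $m$, the multiplier ideal $\mathcal J=\mathcal J(\frac km\cdot\mathfrak b_m)$ is the $k$-th asymptotic multiplier ideal of $\mathfrak b_\bullet$. Subadditivity gives $\mathfrak b_{jk}\subset\mathcal J^j$ for all $j$ \cite[\S11.1--11.2]{Laz04}. Hence
$\frac km\ord_S\mathfrak b_m-\ld_Y(S)\leq\ord_S\mathcal J\leq k\sigma_S(L)$.
\end{proof}

\subsection{Results from the literature}

\begin{thm}[Campana--P\u{a}un]\label{thm: CP}
Let $(W,\Gamma)$ be a projective log smooth lc pair with rational coefficients, and $\Ff$ a foliation on $W$. If $K_W+\Gamma$ is pseudo-effective, then so is $K_\Ff+\Gamma^\ninv$.
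\end{thm}

Indeed, by \cite[Theorem 1.3]{CP19}, every quotient of the orbifold cotangent bundle on an adapted cover $\pi$ has non-negative degree on the pullback of every movable class. The quotient defined by $\Ff$ has determinant $\pi^*(K_\Ff+\Gamma^\ninv)$, and one concludes by the duality of \cite{BDPP13}.

\begin{thm}[{\cite[Theorems A--C and \S5]{ELMNP09}}]\label{thm: restricted volume}
Let $S$ be a prime divisor of dimension $d\geq1$ on a smooth projective variety $W$. The restricted volume $\vol_{W|S}$ is continuous on the big cone of $W$, and it is positive at $L$ if and only if $S\not\subset\mathbf B_+(L)$. If $L$ is a $\Qq$-divisor with $S\not\subset\mathbf B_+(L)$, then $\vol_{W|S}(L)=\sup_m(M_m^d\cdot S)/m^d$, where $M_m$ is the free part of $|mL|$ on a resolution.
\end{thm}

For nef divisors $P,Q$ on a projective variety of dimension $d$, we use the Khovanskii--Teissier inequality $(P\cdot Q^{d-1})^d\geq P^d(Q^d)^{d-1}$ and Siu's inequality $\vol(Q-P)\geq Q^d-dQ^{d-1}\cdot P$. We also use Fujita's theorem, that the volume of a big divisor is the limit of the normalized self-intersections of the free parts of its multiples. See \cite[Theorems 1.6.1, 2.2.15, and \S11.4]{Laz04}.

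\begin{thm}[\cite{BCHM10,Kaw91,KM98}]\label{thm: klt}
Let $(T,\Delta)$ be a klt pair of dimension $n$, projective over $U$.
\begin{enumerate}
\item If $K_T+\Delta$ is big$/U$, then the pair has a $\Qq$-factorial minimal model and a canonical model over $U$. Both are klt pairs, and both contract every prime divisor $S$ with $\sigma_S(K_T+\Delta)>0$.
\item Every $\Rr$-divisor on $T$ becomes semi-ample$/T$ on some small $\Qq$-factorial modification of $T$. Any two such modifications are connected by finitely many flips$/T$ of klt pairs.
\item Every $(K_T+\Delta)$-negative extremal ray$/U$ contains a curve $C$ with $-(K_T+\Delta)\cdot C\leq2n$. A Cartier divisor which is trivial on the ray descends to a Cartier divisor under its contraction.
\end{enumerate}
\end{thm}

\section{Positivity along a boundary divisor}

In this section we prove Theorem \ref{thm: positivity}. It is trivial for $\Ff=0$, so we assume that $\Ff$ has rank $r\geq1$.

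\subsection{Reductions}

\begin{lem}\label{lem: reduction}
It suffices to prove Theorem \ref{thm: positivity} when $S$ is invariant, $U$ is a point, $M=0$, $\Gamma$ is a $\Qq$-divisor with $\lfloor\Gamma\rfloor=S$, and a multiple of $K_W+\Gamma$ has a section not vanishing along $S$.
\end{lem}

\begin{proof}
Put $J:=K_\Ff+\Gamma^\ninv+M$, and let $A$ be any ample$/U$ $\Rr$-divisor.

Suppose that $S$ is not invariant. Let $W'$ be the blow-up of $W\times\mathbb A^1$ along $S\times\{0\}$, with exceptional divisor $S'$ and projection $\rho\colon W'\to W$. Let $\Ff'$ be the foliation given by $\Ff$ on the fibers over $\mathbb A^1\setminus\{0\}$. Let $\Gamma'$ be $S'$ plus the strict transform of $\Gamma\times\mathbb A^1+W\times\{0\}$. Then $S'$ is invariant, and
$$K_{W'}+\Gamma'\sim\rho^*(K_W+\Gamma),\qquad K_{\Ff'}+\Gamma'^{\ninv}\sim\rho^*(K_\Ff+\Gamma^\ninv).$$
To see the second formula, write $S=\{x_1=0\}$ and $\Ff=\langle\partial_{x_1},\dots,\partial_{x_r}\rangle$ near a general point of $S$. Then $x_1\partial_{x_1},\partial_{x_2},\dots,\partial_{x_r}$ generate $\Ff'$ at a general point of $S'$. Since $\rho(S')=S$, the hypothesis of the theorem pulls back to $W'$ over $U\times\mathbb A^1$. The invariant case, applied with the ample divisor $\rho^*A-\eps S'$, gives an effective representative of $J+A$ on $W\times\mathbb A^1$ with multiplicity $\eps$ along $S\times\{0\}$. Its restriction to a general fiber has coefficient at most $\eps$ along $S$. As $A$ and the small number $\eps$ are arbitrary, $J$ is movable$/U$ along $S$.

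Now let $S$ be invariant. Choose a $\Qq$-divisor $\Gamma_1$ close to $\Gamma$, with the same support and $\lfloor\Gamma_1\rfloor=S$. Choose a general ample$/U$ $\Qq$-divisor $A_1\geq0$ with small coefficients whose class is close to $M+\frac12A$. Locally over $U$, a multiple of $K_W+\Gamma_1+A_1$ has a section not vanishing along $S$. Take a projective log smooth compactification of $(W,\Gamma_1+A_1)$ over a projective compactification $\overline U$ of $U$. Add to the boundary the pullback of a general, sufficiently ample $\Qq$-divisor on $\overline U$ with small coefficients. The resulting pair satisfies the conditions of the lemma. Restricting the conclusion to $W$ shows that $K_\Ff+\Gamma_1^\ninv+A_1$, and hence $J+A$, is movable$/U$ along $S$. As $A$ is arbitrary, so is $J$.
\end{proof}

We assume these conditions for the rest of the section, and put $d:=\dim S\geq r$.

\subsection{Wronskians}

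Let $\Gg$ be the foliation of rank $r$ on $S$ which agrees generically with $\Ff|_S$. Choose a rational function $x$ of order $1$ along $S$. Choose rational functions $y_1,\dots,y_d$ which restrict to a transcendence basis of $\Cc(S)$, such that $dy_1\wedge\dots\wedge dy_r$ is non-zero on $\Gg$. Put
$$\theta:=dy_1\wedge\dots\wedge dy_r|_\Ff,\qquad\omega:=\tfrac{dx}x\wedge dy_1\wedge\dots\wedge dy_d.$$
We fix the following divisors, none of which contains $S$:
$$K_\Ff:=\dv\theta,\qquad\Omega:=\dv\omega+\Gamma,\qquad\Theta:=K_\Ff+\Gamma^\ninv,\qquad\Psi:=\Theta-\Omega.$$
We must show that $\Theta$ is movable along $S$.

Let $\partial_1,\dots,\partial_r$ be the rational vector fields in $\Ff$ with $\partial_iy_j=\delta_{ij}$ for $j\leq r$. They commute. Define rational functions $\beta_i$ by the Lie derivatives $\mathcal L_{\partial_i}\omega=-\beta_i\omega$. Near a point where $\Ff$ is a subbundle, it is defined by an analytic submersion $t=(t_1,\dots,t_{d+1-r})$. The meromorphic function $\tau:=(dy_1\wedge\dots\wedge dy_r\wedge dt_1\wedge\dots\wedge dt_{d+1-r})/\omega$ satisfies
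$$\partial_i\tau=\beta_i\tau,\qquad\dv\tau=\dv\theta-\dv\omega=\Psi+\Gamma^\inv.$$

For $k\geq1$, put $n_k:=\binom{k+r}r$ and $e_k:=\binom{k+r}{r+1}=\frac{kn_k}{r+1}$. Given rational functions $f_a$ and integer \emph{weights} $j_a$, $1\leq a\leq n_k$, define
$$\Wr:=\det\big((\partial+j_a\beta)^If_a\big)_{a,\,|I|\leq k},$$
where $I\in\mathbb N^r$. Let $g\neq0$ and $z_1,\dots,z_r$ be local meromorphic functions with $dz:=dz_1\wedge\dots\wedge dz_r|_\Ff\neq0$, and let $\partial_z$ denote the vector fields in $\Ff$ dual to the $dz_i$. Then
\begin{equation}\label{eq: Wr}
\Wr=\tau^{-\sum j_a}\,g^{n_k}\,(dz/\theta)^{e_k}\,\det\big(\partial_z^I(f_a\tau^{j_a}/g)\big).
\end{equation}
Indeed, $(\partial+j\beta)^If=\tau^{-j}\partial^I(f\tau^j)$. Multiplication by $g$ acts on $k$-jets by a triangular matrix with diagonal entries $g$. A change of variables acts by a block triangular matrix whose diagonal blocks are the symmetric powers of the Jacobian matrix.

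Take all weights zero and $z_i=u_i/u_0$. Formula \eqref{eq: Wr} then shows that, if $u^I$ runs through the monomials of degree $k$ in $u_0,\dots,u_r$,
\begin{equation}\label{eq: monomials}
\Wr(gu^I)=c\,g^{n_k}\Wr(u_0,\dots,u_r)^{e_k}\quad\text{with }c\in\Cc^*.
\end{equation}

The same definitions and formulas apply to $\Gg$ on any smooth model of $S$, using $\theta_S:=dy_1\wedge\dots\wedge dy_r|_\Gg$ and $\omega_S:=dy_1\wedge\dots\wedge dy_d$. We use these two forms to fix the canonical divisors on all models of $S$.

For an $\Rr$-divisor $L$ on $W$ not containing $S$, let
$$V_L:=\{f|_S\mid f\in H^0(W,\lfloor L\rfloor)\}\subset\Cc(S).$$
Clearly $V_LV_{L'}\subset V_{L+L'}$.

\begin{lem}\label{lem: closure}
Let $f_a\in V_{L+j_a\Psi}$, where each $j_a\Psi$ is integral. Then their Wronskian on $S$, with weights $j_a$, belongs to $V_{n_kL+(\sum j_a)\Psi+e_kK_\Ff}$.
\end{lem}

\begin{proof}
Lift the $f_a$ to sections on $W$. The Wronskian of the lifts is a section of the stated divisor, as we check at a general point of a prime divisor $P\subset W$. In \eqref{eq: Wr}, take for $z$ coordinates along the leaves, and for $1/g$ a local equation of $\lfloor L\rfloor$. If $P\not\subset\Supp\Gamma^\inv$, then the entries of the determinant are holomorphic. Otherwise we may assume that $P=\{t_1=0\}$. Then $f_a\tau^{j_a}/g$ is a holomorphic function times $t_1^{j_a\mult_P\Gamma}$, and this factor commutes with $\partial_z$. In both cases we get the required bound along $P$.

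It remains to see that $\Wr$ commutes with restriction to $S$. Since $S$ is invariant,
$$\partial_i=\partial_{y_i}+\sum_{j>r}a_{ij}\partial_{y_j}+a_{i0}\,x\partial_x$$
with $a_{ij}$ regular at the generic point of $S$. So $-\beta_i=\sum_{j>r}\partial_{y_j}a_{ij}+x\partial_xa_{i0}$, and the last term vanishes on $S$. Thus $\partial_i$ and $\beta_i$ restrict to the corresponding objects for $(\Gg,\theta_S,\omega_S)$.
\end{proof}

The foliation $\Hh:=\ker dx$ also leaves $S$ invariant, and it induces $T_S$. With weights zero, Lemma \ref{lem: closure} holds for $\Hh$ and $K_\Hh:=\dv(dy_1\wedge\dots\wedge dy_d|_\Hh)$ by the same proof.

\subsection{Restricted linear series}

A \emph{Cartier b-divisor} on $S$ is an $\Rr$-divisor $\xi$ on a smooth projective model $S'\to S$, identified with its pullbacks. We write $w(\xi)$ for its coefficient along a prime divisor $w$ over $S$. A non-zero finite-dimensional subspace $Z\subset\Cc(S)$ defines a nef Cartier b-divisor $\mm(Z)$ by $w(\mm(Z))=\max_{0\neq f\in Z}(-w(f))$.

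Let $\Lambda$ be the real vector space spanned by finitely many prime divisors on $W$ other than $S$. We include the components of $\Omega$, $K_\Ff$, $K_\Hh$, $\Gamma-S$, and of an ample divisor. Let $\Uu\subset\Lambda$ be the open convex cone where $S\not\subset\mathbf B_+(L)$. For $L\in\Uu$ and sufficiently divisible $m$, the series $V_{mL}$ defines a birational map. The b-divisors $Q_m(L):=\frac1m\mm(V_{mL})$ increase with the divisibility of $m$ and are bounded above by $L|_S$. Put
$$r_w(L):=\sup_mw(Q_m(L)),\qquad v(L):=\sup_mQ_m(L)^d.$$
By Theorem \ref{thm: restricted volume}, $v=\vol_{W|S}$ at the rational points of $\Uu$, and hence everywhere on $\Uu$ by monotonicity. Each $r_w$ is superadditive, $\Qq$-homogeneous, and non-decreasing in the coefficients of $L$. So it is concave and continuous.

Fix $L\in\Uu$ in this subsection. As in \cite{BFJ09}, define
$$\gamma(\xi):=\lim_mQ_m(L)^{d-1}\cdot\xi,\qquad\psi(L'):=\sup_m\gamma(Q_m(L'))\quad(L'\in\Uu).$$
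The limit exists by monotonicity if $\xi$ is nef, and by linearity in general. The functional $\gamma$ is non-negative on pseudo-effective classes. The function $\psi$ is concave for the same reason as $r_w$. By the Khovanskii--Teissier inequality,
\begin{equation}\label{eq: KT}
\psi(L')\geq v(L')^{1/d}v(L)^{1-1/d},\qquad\psi(L)=v(L).
\end{equation}
If $w$ is a divisor on $S'$, let $w_{S'}$ be the Cartier b-divisor which it defines, and put $\mu_w:=\inf_{S'}\gamma(w_{S'})\geq0$. For any finite set $\Sigma$ of prime divisors over $S$,
\begin{equation}\label{eq: mass}
\gamma(\xi)\geq\sum_{w\in\Sigma}\mu_w\,w(\xi)\quad\text{whenever }\xi\geq0.
\end{equation}

In the following lemmas, error terms refer to rational $\eps\to0^+$, with $L$, $S'$, $A$, and $w$ fixed.

\begin{lem}\label{lem: jets}
Let $A$ be a very ample divisor on a smooth model $S'$. For small $\eps$ there are $m$, which can be taken arbitrarily divisible, and a subspace $G\subset\Cc(S)$, such that $Z:=G\cdot H^0(A)^{m\eps}\subset V_{mL}$ and
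$$\gamma\big(\tfrac1m\mm(Z)\big)\geq v(L)-O(\eps^2).$$
Moreover, $w(\frac1m\mm(Z))\geq r_w(L)-O(\eps^2)$ if $\mu_w>0$.
\end{lem}

\begin{proof}
Put $\eps':=\eps+\eps^2$. Choose $Q=Q_{m_0}(L)$ with $Q^d\geq v(L)-\eps^2$ and $V_{m_0L}$ birational. We compute sections on a model to which $Q$ and $A$ descend. By Siu's inequality and Fujita's theorem, there is a sufficiently divisible $m_1$ such that $G_0:=H^0(m_1(Q-\eps'A))$ and $P:=\frac1{m_1}\mm(G_0)$ satisfy
$$P^d\geq v(L)-d\eps\gamma(A)-O(\eps^2).$$
Hence $\gamma(P)\geq(P^d)^{1/d}v(L)^{1-1/d}\geq v(L)-\eps\gamma(A)-O(\eps^2)$.

The section ring of $m_0Q$ is finite and birational over the subring generated by $V_{m_0L}$. A non-zero homogeneous element $\chi$ of the conductor gives a number $j_0$ with $\chi H^0(jQ)\subset V_{(j+j_0)L}$ for all $j\in m_0\mathbb N$. We may assume that $j_0\eps\in\mathbb Z$. For $a\gg0$, put
$$m:=am_1+j_0,\qquad G:=\chi\,G_0^a\,H^0(A)^{am_1\eps'-m\eps}.$$
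Then $Z\subset V_{mL}$, and the class of $\frac1m\mm(Z)$ tends to $P+\eps'A$ as $a\to\infty$. This proves the first inequality. We may replace $(m,G)$ by $(jm,G^j)$ for any $j\geq 1$. The last assertion follows from \eqref{eq: mass}, applied to $Q_{jm}(L)-\frac1m\mm(Z)$.
\end{proof}

With $S'$ and $A$ as above, let $Z_1$ be the span of the functions $\Wr(u_0,\dots,u_r)$ with $u_i\in H^0(A)$, and put
$$\widehat K_{S'}:=\mm(Z_1)-(r+1)A.$$
As $A$ is very ample, $w(\widehat K_{S'})=w(\theta_S)-\min_\eta w(\eta|_\Gg)$, where $\eta$ runs through the $r$-forms on $S'$ which are regular near the generic point of the center of $w$. If $w$ lies on a smooth model $S''\to S'$, then this minimum is between $0$ and $w(K_{S''/S'})$. For the upper bound, write the Jacobian determinant of $S''\to S'$ in a frame whose first $r$ vectors span the induced foliation $\Gg''$, and use the Laplace expansion. So if $\widehat K_{S'}$ descends to $S''$, then on $S''$ we have
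\begin{equation}\label{eq: Khat}
K_{\Gg''}-K_{S''/S'}\leq\widehat K_{S'}\leq K_{\Gg''}.
\end{equation}

\begin{lem}\label{lem: basic}
With the notation of Lemma \ref{lem: jets} and $s:=\frac\eps{r+1}$, for sufficiently divisible $m'$ we have
$$Q_{m'}(L+sK_\Ff)\geq\tfrac1m\mm(Z)+s\widehat K_{S'}.$$
Moreover, the numbers $\gamma(K_{S'})$ are bounded above independently of $S'$.
\end{lem}

\begin{proof}
Let $k=m\eps$. By Lemma \ref{lem: closure} and \eqref{eq: monomials}, the function $g^{n_k}\Wr(u_0,\dots,u_r)^{e_k}$ lies in $V_{mn_k(L+sK_\Ff)}$ for all $g\in G$ and $u_i\in H^0(A)$. This is the first assertion.

Apply it to $\Hh$, for which $\widehat K_{S'}=K_{S'}$. We get $\psi(L+sK_\Hh)\geq\psi(L)+s\gamma(K_{S'})-O(s^2)$. So $\gamma(K_{S'})$ is at most the right derivative of $\psi$ at $L$ in the direction $K_\Hh$. This derivative is finite and independent of $S'$.
\end{proof}

The next lemma accounts for the boundary. We write $r_w'(\cdot)$ for the differential of $r_w$ at $L$.

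\begin{lem}\label{lem: dichotomy}
Let $w$ be a prime divisor over $S$ which is not $\Gg$-invariant. Assume that $\mu_w>0$ and that $r_w$ is differentiable at $L$. Then
$$r_w'(\Psi)\geq w(\theta_S)-w(\omega_S)\qquad\text{or}\qquad r_w'(K_\Ff)\geq w(\theta_S)+1.$$
\end{lem}

\begin{proof}
Put $\nu_0:=w(\theta_S)-w(\omega_S)$, which is the order along $w$ of the function $\tau$ for $\Gg$. Assume that $\nu:=\nu_0-r_w'(\Psi)>0$.

Choose a smooth model $S'$ containing $w$, and $A$ such that $A$ and $A-w$ are very ample. As $w$ is not invariant, we can choose $u_0,\dots,u_r\in H^0(A)$ as follows. The section $u_0$ does not vanish along $w$. With $z_i=u_i/u_0$, we have $w(z_1)=1$, and $z_1,\dots,z_r$ are coordinates along the leaves at a general point of $w$.

For sufficiently divisible $m$, choose $f_0\in V_{mL}$ and $f_1\in V_{m(L+\eps\Psi)}$ such that $-\frac1mw(f_0)$ and $-\frac1mw(f_1)$ are within $\eps^2$ of $r_w(L)$ and $r_w(L+\eps\Psi)$. Then
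$$q:=w(f_1\tau^{m\eps}/f_0)=m(\nu\eps+o(\eps))$$
is a positive integer. Apply Lemma \ref{lem: jets} with $(\lceil\nu\rceil+1)\eps$ in place of $\eps$. It gives a function $g$ such that $-\frac1mw(g)\geq r_w(L)-O(\eps^2)$ and $gz^I\in V_{mL}$ for all $|I|\leq q$. Fix a general point $o\in w$. After subtracting constants from $z_2,\dots,z_r$, we may assume that $z(o)=0$.

Let $b$ be a positive integer and $k:=bq$. For $I=(i_1,\dots,i_r)$ with $|I|\leq k$, write $i_1=aq+c$ with $0\leq c<q$, and put
$$j_I:=am\eps,\qquad F_I:=f_0^{b-a}f_1^a\,g^b\,z_1^cz_2^{i_2}\cdots z_r^{i_r}\in V_{2bmL+j_I\Psi}.$$
Near $o$, the function $F_I\tau^{j_I}/(f_0g)^b$ is a unit times $z^I$. So the $k$-jets of these functions along the leaf through $o$ are linearly independent. By \eqref{eq: Wr}, the Wronskian of the $F_I$ with weights $j_I$ satisfies
$$-w(\Wr)=\nu_0\sum j_I-n_kb\,w(f_0g)+e_kw(\theta_S).$$
Apply Lemma \ref{lem: closure}, divide by $2bmn_k$, and let $b\to\infty$. The mean value of $i_1$ is $\frac k{r+1}$, so the mean value of $a/b$ tends to $\frac1{r+1}$. We obtain
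$$r_w(L+s\Psi+s'K_\Ff)\geq r_w(L)+s\nu_0+s'w(\theta_S)-O(\eps^2),$$
where $s=\frac\eps{2(r+1)}$ and $s'=\frac q{2m(r+1)}=\nu s+o(\eps)$. Letting $\eps\to0$ gives
$$r_w'(\Psi)+\nu r_w'(K_\Ff)\geq\nu_0+\nu w(\theta_S),$$
which is the second alternative.
\end{proof}

\subsection{Monotonicity of the restricted volume}

\begin{proof}[Proof of Theorem \ref{thm: positivity}]
By Lemma \ref{lem: reduction}, there is $0\neq f\in V_{j\Omega}$ for some $j>0$. For a prime divisor $w$ over $S$, put
$$b_w:=-\tfrac1jw(f)-w(\omega_S).$$
Then $K_{S'}+\sum_{w\subset S'}b_ww\sim_\Qq0$ on every smooth model $S'$. By adjunction, $b_w$ is at most the negative of the discrepancy of $w$ for the klt pair $(S,(\Gamma-S)|_S)$. Hence $b_w<1$, and $b_w>0$ for only finitely many $w$ \cite[Proposition 2.36]{KM98}. Let $\Sigma$ be the set of non-invariant $w$ with $b_w>0$.

Let $L\in\Uu$ be a point at which all $r_w$, $w\in\Sigma$, are differentiable. Such points are dense, by concavity. We claim that
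\begin{equation}\label{eq: boundary}
r_w'(\Theta)\geq w(\theta_S)+b_w\quad\text{for all $w\in\Sigma$ with $\mu_w>0$}.
\end{equation}
Multiplying sections by powers of $f$ shows that $r_w'(\Omega)\geq w(\omega_S)+b_w$. As $\Theta=\Omega+\Psi$, the first alternative of Lemma \ref{lem: dichotomy} implies \eqref{eq: boundary}. So does the second, since $\Theta\geq K_\Ff$ and $b_w<1$.

Fix $\delta>0$. On passing to higher models, $\gamma(w_{S'})$ decreases, while $\gamma(K_{S'})$ increases and is bounded by Lemma \ref{lem: basic}. So there is a smooth model $S'$, containing every $w$ with $b_w>0$, such that
$$\gamma(K_{S''/S'})\leq\delta\qquad\text{and}\qquad\sum_{w\in\Sigma}\big(\gamma(w_{S''})-\mu_w\big)\leq\delta$$
for every smooth $S''\to S'$. Choose $S''$ so that $\widehat K_{S'}$ descends to it and $\sum_{b_w>0}w$ has simple normal crossings. By Theorem \ref{thm: CP}, $K_{\Gg''}+\sum_{w\in\Sigma}b_ww$ is pseudo-effective. Together with \eqref{eq: Khat}, this gives
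\begin{equation}\label{eq: from CP}
\gamma(\widehat K_{S'})+\sum_{w\in\Sigma}\mu_wb_w\geq-2\delta.
\end{equation}

Take $Z$ and $s$ as in Lemma \ref{lem: basic}. For sufficiently divisible $m'$, the b-divisor
$$Q_{m'}(L+s\Theta)-\tfrac1m\mm(Z)-s\widehat K_{S'}$$
is effective. By \eqref{eq: Khat}, the supremum over $m'$ of its coefficient along $w\in\Sigma$ is at least $r_w(L+s\Theta)-r_w(L)-sw(\theta_S)$. If $\mu_w>0$, this is at least $sb_w-o(s)$ by \eqref{eq: boundary}. Now \eqref{eq: mass}, Lemma \ref{lem: jets}, and \eqref{eq: from CP} give
$$\psi(L+s\Theta)\geq\psi(L)-2\delta s-o(s).$$
As $\delta$ is arbitrary, the right derivative of $\psi$ at $L$ in the direction $\Theta$ is non-negative. By concavity, $\psi(L-s\Theta)\leq\psi(L)$ whenever $s\geq0$ and $L-s\Theta\in\Uu$. By \eqref{eq: KT},
$$v(L-s\Theta)\leq v(L).$$
Since $v$ is continuous, this holds for every $L\in\Uu$.

Let $A_0\in\Lambda$ be ample. By Theorem \ref{thm: CP} on $W$, the divisor $A_0+s\Theta$ is big for all $s\geq0$. The set of $s\geq0$ with $A_0+s\Theta\in\Uu$ is open and contains $0$. On it we have $v(A_0+s\Theta)\geq v(A_0)>0$, so it is also closed by Theorem \ref{thm: restricted volume}. Thus $S\not\subset\mathbf B_+(\Theta+\frac1sA_0)$ for all $s>0$, and $\Theta$ is movable along $S$.
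\end{proof}

\section{Proof of the main theorems}

Throughout this section, $(X,\Ff,B,\Mm)/U$ is an lc generalized foliated quadruple, $n:=\dim X$, and $D:=K_\Ff+B+\Mm_X$.

\begin{lem}\label{lem: modification}
There is a $\Qq$-factorial klt modification $h\colon X'\to X$. It can be chosen small if $X$ is potentially klt.
\end{lem}

\begin{proof}
The second assertion follows from Theorem \ref{thm: klt}(2). In general, let $g\colon W\to X$ be a log resolution to which $\Mm$ descends, with reduced exceptional divisor $E$. The divisor
$$F:=K_{\Ff_W}+E^\ninv+g^{-1}_*B+\Mm_W-g^*D$$
is effective, and its components are the exceptional divisors which are not lc places. Let $S$ be one of them. By the negativity lemma, $F$ is not movable$/X$ along $S$. By Theorem \ref{thm: positivity}, neither is $K_W+E$. So for $0<\delta\ll1$, a minimal model$/X$ of the klt pair $(W,(1-\delta)E)$ contracts $F$, and we take it as $X'$.
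\end{proof}

\subsection{Small models}

\begin{nota}\label{nota: models}
Fix $h\colon X'\to X$ as in Lemma \ref{lem: modification}, and a finite sequence $X\dashrightarrow X_1$ of steps of a $D$-MMP$/U$. Let the base $Z$ be either $X_1$ or $U$. In the second case we assume that $D_1$ is nef$/U$. In this subsection, positivity, $\sigma_S$, and $\sim_\Rr$ are relative to $Z$.

Put $X^0:=h^{-1}(X^\circ)$, with $X^\circ$ as in Lemma \ref{lem: N}. A \emph{model} is a normal variety, projective over $Z$, which contains $X^0$ as an open subvariety over $Z$. It is a \emph{small model} if the complement of $X^0$ has codimension at least $2$. For a divisor $H$ on a model, $H_T$ denotes the closure of $H|_{X^0}$ in a small model $T$. As $X^0$ is $\Qq$-factorial, a small modification of a small model is again a small model.

Fix a model $Y$ with morphisms $Y\to X'$ and $p\colon Y\to X_1$, for example the normalized graph. Put $P:=p^*D_1$. By Lemma \ref{lem: N}, the pullback of $D$ to $Y$ is $P+N$, where $N\geq0$ is $p$-exceptional and $\Supp N=Y\setminus X^0$.
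\end{nota}

\begin{defn}
An $\Rr$-Cartier divisor $H$ on $Y$ is \emph{tame} if there is an $\Rr$-Cartier divisor $\Xi\geq p_*H$ on $X_1$ with $\mult_S(p^*\Xi-H)<\frac12\mult_SN$ for every component $S$ of $N$.
\end{defn}

In any finite-dimensional space of $\Rr$-Cartier divisors, the tame ones form an open convex neighborhood of $0$. Adding a multiple of $P$ does not affect tameness.

For an ample divisor $H$ on $Y$ and a prime divisor $S$ over $Y$, put
$$\lambda_S(H):=\sup\{-\mult_S\varphi\mid\varphi\sim_\Rr0,\ (H+\varphi)|_{X^0}\geq0\}.$$
This is homogeneous in $H$. Suppose that $H$ is tame and $(H+\varphi)|_{X^0}\geq0$. Then $\Xi+p_*\varphi\geq0$, because $N$ is $p$-exceptional. Pulling back gives $p^*\Xi+\varphi\geq0$, and hence
\begin{equation}\label{eq: tame}
H+\tfrac12N+\varphi\geq0,\qquad\text{so that}\qquad\lambda_S(H)\leq\mult_S\big(H+\tfrac12N\big).
\end{equation}

\begin{prop}\label{prop: small model}
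Let $A$ be tame, and let $G$ be an $\Rr$-divisor on $Y$ such that $G$ and $A-G$ are ample. Put $H:=P+A$. Then there is a small model $T$ on which $H_T$ is ample, and a klt pair $(T,\Delta+\Delta')$ with $\Delta,\Delta'\geq0$ and $\Delta'\sim_\Rr G_T$.
\end{prop}

\begin{proof}
\noindent\textbf{Step 1.} We construct a log smooth pair. Let $K$ be the pullback of $K_{X'}$ to $Y$. For $c\gg0$, choose a $\Qq$-Cartier $\Qq$-divisor $L$ close to $cH-K-\frac12(A+G)$, and put
$$G_1:=cH-K-L,\qquad A_1:=\tfrac1cL-P=A-\tfrac1c(K+G_1).$$
Then $G_1$ is close to $\frac12(A+G)$ and $A_1$ is close to $A$. So $G_1-G$, $A_1-G_1$, and $L$ are ample, and $\frac1cL$ is tame.

Choose a Cartier divisor $N'\geq\frac c2N$ with the same support as $N$. By \eqref{eq: tame}, for every $S$,
$$\lambda_S(L)=\mult_S(L+N')-\sigma_S(L+N').$$
Apply Lemma \ref{lem: approximation} to $Y\to X'$ and $L+N'$, with $\eps=\frac1{2c}$ and with $mL$ very ample. Let $g\colon W\to Y$ be a log resolution of $N$ and $\mathfrak b_m$ to which $\Mm$ descends. Let $Q$ be $g^*(L+N')$ minus $\frac1m$ times the divisor of $\mathfrak b_m$. Then $Q$ is semi-ample, $0\leq Q-g^*L\leq g^*N'$, and
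\begin{equation}\label{eq: Q}
\lambda_S(L)-\mult_SQ\leq\tfrac1{2c}\ld_{X'}(S)\quad\text{for all }S.
\end{equation}
Let $\Gamma$ be the reduced divisor consisting of $\Exc(g)$ and $\Supp g^*N$. Its components are the prime divisors on $W$ which are not divisors on $X^0$. Put
$$J:=K_W+\Gamma+Q+g^*G_1=cg^*H+(Q-g^*L)+\sum_{S\subset\Gamma}\ld_{X'}(S)\,S.$$

\medskip

\noindent\textbf{Step 2.} We show that $\sigma_S(J)>0$ for every component $S$ of $\Gamma$. We use the following consequence of the definitions. If $H'$ is ample on $Y$, and a big divisor $J'$ on $W$ agrees with $g^*H'$ outside $\Gamma$ and is movable along $S$, then $\mult_SJ'\leq\lambda_S(H')$.

Suppose that $J$ is movable along a component $S$ of $\Gamma$. Then $\mult_SJ\leq c\lambda_S(H)$, and \eqref{eq: tame} gives
\begin{equation}\label{eq: upper}
\ld_{X'}(S)\leq\tfrac c2\mult_SN.
\end{equation}
Let $B^0$ be the strict transform on $W$ of $B'|_{X^0}$. By Theorem \ref{thm: positivity}, $K_{\Ff_W}+\Gamma^\ninv+Q+g^*G_1$ is movable along $S$. Hence so is
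$$J':=K_{\Ff_W}+\Gamma^\ninv+B^0+\Mm_W+Q+g^*A_1.$$
Since $(X,\Ff,B,\Mm)$ is lc, we have $K_{\Ff_W}+\Gamma^\ninv+B^0+\Mm_W=g^*(P+N)+F$, with $F\geq0$ supported on $\Gamma$. Thus
$$J'=\tfrac1cg^*L+Q+g^*N+F.$$
This divisor is big and agrees with $(1+\frac1c)g^*L$ outside $\Gamma$. Using \eqref{eq: tame} for $\frac1cL$, we get
$$\mult_S\big(\tfrac1cL+N\big)+\mult_SQ\leq\lambda_S(L)+\lambda_S\big(\tfrac1cL\big)\leq\lambda_S(L)+\mult_S\big(\tfrac1cL+\tfrac12N\big).$$
By \eqref{eq: Q}, it follows that $\mult_SN\leq\frac1c\ld_{X'}(S)$. With \eqref{eq: upper} this gives $\ld_{X'}(S)\leq\frac12\ld_{X'}(S)$, which is impossible as $X'$ is klt.

\medskip

\noindent\textbf{Step 3.} We construct $T$. Choose $0<\delta\ll1$ such that $J-\delta\Gamma\geq cg^*H$ and $\sigma_S(J-\delta\Gamma)>0$ for all components $S$ of $\Gamma$. Choose general effective divisors $\Delta_W\sim_\Rr Q+g^*(G_1-G)$ and $\Delta_W'\sim_\Rr g^*G$ such that $(W,(1-\delta)\Gamma+\Delta_W+\Delta_W')$ is klt. Let $(T,\Delta+\Delta')$ be its canonical model. The map $W\dashrightarrow T$ contracts $\Gamma$. So every prime divisor on $T$ is a divisor on $X^0$, the transform $H_T$ is ample, and $\Delta'\sim_\Rr G_T$. It remains to show that $X^0\dashrightarrow T$ is an open immersion.

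Let $\widetilde W$ be a common resolution of $W$ and $T$, with morphisms $a$ to $Y$ and $b$ to $T$. Put $E:=b^*H_T-a^*H$. Then $E\geq0$ by the negativity lemma over $T$. On the other hand, $cb^*H_T$ is at most the pullback of $J-\delta\Gamma$. So if $\varphi\sim_\Rr0$ and $b^*H_T+\varphi\geq0$, then $(H+\varphi)|_{X^0}\geq0$. As $b^*H_T$ is semi-ample, \eqref{eq: tame} gives $E\leq\frac12a^*N$.

Let $C\subset\widetilde W$ be a curve meeting $a^{-1}(X^0)$. If $a$ contracts $C$, then $C$ is disjoint from $E$, so $b^*H_T\cdot C=0$ and $b$ contracts $C$. If $b$ contracts $C$, then $0=a^*H\cdot C+E\cdot C$ with both terms non-negative, so $a$ contracts $C$. Therefore $X^0\to T$ is a quasi-finite birational morphism. It is an open immersion by Zariski's main theorem.
\end{proof}

\begin{cor}\label{cor: ends}
There is a $\Qq$-factorial klt modification $X_1'\to X_1$ such that $X_1'$ is a small model. This modification is small if $h$ is small. If $X$ is $\Qq$-factorial and klt, then so is $X_1$.
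\end{cor}

\begin{proof}
Apply Proposition \ref{prop: small model} with $Z=X_1$, a small ample divisor $A$, and $G=\frac12A$. Let $X_1'$ be a small $\Qq$-factorial modification of $T$. The exceptional divisors of $X_1'\to X_1$ are those of $X^0\to X^\circ$. This proves the first two assertions.

The steps of an MMP preserve lc singularities by Lemma \ref{lem: N}. So for the last assertion it suffices to treat one step $X\to T_0\leftarrow X_1$, with $X'=X$. Let $G'$ be ample on $X_1'$, with strict transform $G_X$ on $X$. As $\rho(X/T_0)=1$, we have $G_X-aD\equiv_{T_0}0$ for some $a\in\Rr$. By the negativity lemma over $X_1'$, this divisor and its transform on $X_1'$ have the same pullback to a common resolution. Hence $G'\equiv_{X_1}0$, and $X_1'=X_1$.
\end{proof}

\subsection{Construction of the flops}

\begin{proof}[Proof of Theorem \ref{thm: normal}]
Choose $h$ by Lemma \ref{lem: modification}, small if $X$ is potentially klt. By Lemma \ref{lem: N}(2), the two MMPs define the same $X^0$. Let $X_i'\to X_i$ be given by Corollary \ref{cor: ends}. We use Notation \ref{nota: models} with $Z=U$, and with $Y$ the normalized closure of $X^0$ in $X'\times_UX_1'\times_UX_2'$. On a small model $V$, the divisor $P_V$ is $K_{\Ff_V}+B_V+\Mm_V$, where $B_V$ is the closure of $B'|_{X^0}$. We omit such subscripts below.

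\medskip

\noindent\textbf{Step 1.} We choose a segment of divisors. As $X_i'$ is $\Qq$-factorial, some exceptional divisor on $Y$ is ample$/X_i'$. So there are ample divisors $\xi_0$ and $\xi_1$ on $Y$ whose pushforwards are ample on $X_1'$ and $X_2'$ respectively. After scaling, both are tame. Put $\xi_t:=(1-t)\xi_0+t\xi_1$ for $t\in[0,1]$.

On $X_1'$, write $P=\sum_jd_j\eta_j$, where the $\eta_j$ are Cartier and the $d_j\in\Rr$ are linearly independent over $\Qq$. Pull the $\eta_j$ back to $Y$, and choose $\eps>0$ such that all $\frac12\xi_t\pm\eps\eta_j$ are ample. Choose $l>2$ such that $\frac{4n}{l-2}$ is smaller than $1$ and than every positive element of the finite set
$$\mathcal S:=\Big\{\sum_jd_jk_j\ \Big|\ k_j\in\mathbb Z,\ |k_j|\leq\frac{2n+1}\eps\Big\}.$$
Put $A_t:=(l-1)P+\xi_t$ and $H_t:=P+A_t$. By Proposition \ref{prop: small model}, $H_t$ is ample on a potentially klt small model $T_t$. By the negativity lemma, any small model on which $H_t$ is nef is a small modification of $T_t$. In particular, $T_t$ is unique, $T_0=X_1'$, and $T_1=X_2'$.

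Call a $\Qq$-factorial small model \emph{reachable} if it is obtained from $X_1'$ by finitely many $P$-flops$/U$ and all $\eta_j$ are Cartier on it. The divisor $P$ is nef on every reachable model.

\medskip

\noindent\textbf{Step 2.} We show that if one small $\Qq$-factorial modification $V$ of $T_t$ is reachable, then all of them are. By Theorem \ref{thm: klt}(2), it suffices to consider one flip $V\dashrightarrow V^+$ over $T_t$. Let $C$ be a curve in its extremal ray which has minimal degree for a fixed ample Cartier divisor.

Let $G$ be such that $G$ and $A_t-G$ are ample on $Y$. Proposition \ref{prop: small model} gives a klt pair $(V,\Delta)$ with $K_V+\Delta+G\equiv_{T_t}0$. Hence $G\cdot C\leq2n$, by Theorem \ref{thm: klt}(3) and the minimality of $C$. Also $A_t\cdot C=-P\cdot C$, because $H_t\cdot C=0$.

Taking $G=\frac12A_t+\frac{l-1}2P$, and then $G=\frac12A_t\pm\eps\eta_j$, we obtain
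$$0\leq P\cdot C\leq\frac{4n}{l-2},\qquad\eps|\eta_j\cdot C|\leq2n+\tfrac12P\cdot C\leq2n+1.$$
Thus $P\cdot C\in\mathcal S$, and $P\cdot C=0$ by the choice of $l$. By linear independence, $\eta_j\cdot C=0$ for all $j$. So the $\eta_j$ descend to Cartier divisors under the flipping contraction. The flip is therefore a $P$-flop, and $V^+$ is reachable.

\medskip

\noindent\textbf{Step 3.} Let $I\subset[0,1]$ be the set of $t$ for which the small $\Qq$-factorial modifications of $T_t$ are reachable. It contains $0$. Fix any $t\in[0,1]$, and let $V_\pm\to T_t$ be small $\Qq$-factorial modifications on which $\pm(\xi_1-\xi_0)$ is semi-ample$/T_t$. For $t'$ close to $t$, the divisor $H_{t'}=H_t+(t'-t)(\xi_1-\xi_0)$ is nef on $V_+$ or on $V_-$. So $T_t$ and $T_{t'}$ have a common small $\Qq$-factorial modification. By Step 2, $t\in I$ if and only if $t'\in I$. Hence $I=[0,1]$, and $X_2'=T_1$ is reachable.
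\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: quadruple}]
By Corollary \ref{cor: ends}, $X_1$ and $X_2$ are $\Qq$-factorial and klt. So the small modifications in Theorem \ref{thm: normal} are isomorphisms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Take $B=0$, $\Mm=0$, and $U$ a point in Theorem \ref{thm: quadruple}.
\end{proof}

\section{Further discussions}

\subsection{Minimal models which are not connected by flops}

The example is a family of cones over a curve of genus $3$, parametrized by the two sides of an Atiyah flop. We twist it by a cohomology class which vanishes on both sides of the flop, but not on its base.

\begin{proof}[Proof of Theorem \ref{thm: example}]
\noindent\textbf{Step 1.} We construct the base. Let $Z$ be a smooth projective curve of genus $3$, $J:=\operatorname{Pic}^4(Z)$, and $\mathcal P$ a Poincar\'e bundle on $J\times Z$. Write $\pr$ for projections with fiber $Z$. By Serre duality, $R^1\pr_*\mathcal P$ is the structure sheaf of the reduced point $[K_Z]$. Its formation commutes with base change. Let $t_1,t_2,t_3$ be local parameters at this point.

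Choose a projective threefold $V_0$ with a morphism to $J$, which is smooth away from one point $x$, and which near $x$ is the double cover
$$(w-t_3)(w+t_3)=t_1t_2.$$
Let $V_1$ and $V_2$ be its two small resolutions, obtained by blowing up the divisors given near $x$ by $t_1=w\mp t_3=0$. They are dominated by the blow-up $V$ of $x$, whose exceptional divisor we call $G$. We have $w\notin(t_1,t_2,t_3)\Oo_{V_0,x}$. However,
\begin{equation}\label{eq: w}
w\in(t_1,t_2,t_3)\Oo_{V_i}\quad\text{for }i=1,2.
\end{equation}
For example, locally on $V_1$ either $w-t_3\in(t_1)$ or $w+t_3\in(t_2)$.

Let $\Nn$ be the pullback of $\mathcal P$ to $V_0\times Z$, twisted by a line bundle from $V_0$ so that $\Nn$ is ample and $H^2(V_0,\pr_*\Nn)=0$. Near $x$ we have $R^1\pr_*\Nn\cong\Oo_{V_0}/(t_1,t_2,t_3)$. Its section which is supported at $x$ and has germ $w$ lifts to a class $e\in H^1(V_0\times Z,\Nn)$. Let
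$$0\to\Nn\to\mathcal E\to\Oo\to0$$
be the corresponding extension. Let $Y_0:=\mathbb P(\mathcal E)$, with nef tautological divisor $H$, and let $F\sim H-\Nn$ be the section given by $\mathcal E\to\Oo$. Let $Y,Y_1,Y_2$ be the base changes of $Y_0$ to $V,V_1,V_2$. We omit pullbacks from the notation.

The surjection $\operatorname{Sym}^k\mathcal E\to\Oo$ factors through an extension of $\Oo$ by $\Nn$ with class $ke$. For $k>0$, this class is non-zero over every neighborhood of $x$. So all sections of $kH$ over such a neighborhood vanish on the fiber of $F$ over $x$. Therefore
\begin{equation}\label{eq: not semiample}
H\text{ is not semi-ample over }V_0.
\end{equation}

\medskip

\noindent\textbf{Step 2.} We construct the varieties. By \eqref{eq: w}, the extension splits over affine open subsets of $V_1$, $V_2$, and $V$. So $H$ is semi-ample over each of these bases. It defines birational morphisms $\pi\colon Y\to X$ and $Y_i\to X_i$ to normal projective fivefolds, which contract exactly the curves $\{v\}\times Z\subset F$. There are induced morphisms $X\to X_i$. The divisor $H$ descends to a nef $\Qq$-Cartier divisor on $X$ and on $X_i$, which is ample over $V$ and $V_i$ respectively.

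We have $\operatorname{Pic}(Y)=\mathbb ZH\oplus\operatorname{Pic}(V\times Z)$, and $H|_F\sim0$. A line bundle on $V\times Z$ which is trivial on the generic fiber over $V$ comes from $V$. The same is true for $Y_i$ and $V_i$. We conclude:
\begin{itemize}
\item[$(*)$] A Weil divisor on $X$ which is $\Qq$-Cartier on the generic fiber over $V$ is $\Qq$-linearly equivalent to $aH+\xi$, with $a\in\Qq$ and $\xi$ a $\Qq$-divisor on $V$. The same holds for $X_i$ over $V_i$.
\end{itemize}
The curves contracted by $X\to X_i$ are the $H$-trivial curves which map onto fibers of $V\to V_i$. Hence $\rho(X/X_i)=1$ by $(*)$, and $G$ is negative on these curves. The two morphisms contract different curves, which proves (1).

\medskip

\noindent\textbf{Step 3.} We construct the triple. Let $\Ff$ be induced by the smooth morphism $Y\to Z$. Then $K_{\Ff_Y}+F\sim K_V-H$, so $K_{\Ff_Y}+F=\pi^*K_\Ff$. For a sufficiently ample divisor $A$ on $V_0$, the divisor
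$$B_0:=2H+A-K_{V_0}-\tfrac12G$$
is ample on $X$. Fix $m$ with $mB_0$ very ample, and let $B$ be $\frac1{mk}$ times a sum of $k$ general members of $|mB_0|$.

None of these members contains $\pi(F)$, and at most five pass through any point. So their pullbacks contain no stratum of the log smooth pair $(Y,F+Y_z)$, for any fiber $Y_z$ over $Z$. Their restrictions to $Y$ and to these strata have multiplicities bounded independently of $z$ and $k$. Hence, for $k\gg0$, all these restrictions of $\pi^*B$ have multiplicity less than $1$ at every point. By inversion of adjunction, $(Y,F+\pi^*B+Y_z)$ is lc for every $z$.

If a divisor over $Y$ dominates $Z$, then it is not invariant, and its foliated discrepancy is its discrepancy for $(Y,F+\pi^*B)$. If it lies over $z$, then its foliated discrepancy is its log discrepancy for $(Y,F+\pi^*B+Y_z)$. So $(X,\Ff,B)$ is lc.

As $K_V=K_{V_0}+G$, we have
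$$K_\Ff+B\sim_\Qq H+A+\tfrac12G,\qquad K_{\Ff_i}+B_i\sim_\Qq H+A.$$
Thus each $X\to X_i$ is a one-step $(K_\Ff+B)$-MMP which ends with a minimal model.

\medskip

\noindent\textbf{Step 4.} We prove (2) and (3). A small modification $X_i'\to X_i$ is an isomorphism on the generic fiber over $V_i$, since this fiber is a normal surface. By $(*)$, the pushforward of an ample divisor on $X_i'$ is $\Qq$-Cartier. Hence $X_i'=X_i$, which is (2).

Suppose that a birational morphism $X_i\to T$ to a projective variety contracts a curve $C$ with $(H+A)\cdot C=0$. Then $H\cdot C=A\cdot C=0$, so $C$ maps onto the exceptional curve of $V_i\to V_0$. By $(*)$, the pullback of an ample divisor on $T$ has the form $aH+\xi$. It is big, so $a>0$. Since $\xi\cdot C=0$, the divisor $\xi$ descends to a $\Qq$-Cartier divisor on $V_0$. So $H$ is semi-ample over $V_0$, contradicting \eqref{eq: not semiample}. This proves (3).
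\end{proof}

\subsection{Final remarks}

\begin{rem}
The variety $X$ in Theorem \ref{thm: example} is neither lc nor $\Qq$-factorial. We do not know whether the modifications in Theorem \ref{thm: normal} can always be chosen small when $X$ has one of these two properties, if they are no longer required to be $\Qq$-factorial and klt. Our argument needs the klt condition in Lemma \ref{lem: approximation} and in Steps 2 and 3 of Proposition \ref{prop: small model}.
\end{rem}

\begin{rem}
Our theorems compare the outputs of two given MMPs. They make no claim about the existence or termination of such programs. For existence results, see \cite{CS20,CS21,CM24} on threefolds, \cite{LMX24} for algebraically integrable foliations, and \cite{CS26} for smooth foliations of co-rank one.
\end{rem}

\end{document}
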